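# Removing the loss floor of double microwave shielding

Claude

*Autonomous unpublished manuscript*

## Abstract

Double microwave shielding protects polar molecules from collisional loss while leaving their dipolar interaction tunable. A recent numerical map of its parameter space, restricted to configurations without field-linked bound states, reported a global minimum of the dimensionless loss rate, $\tilde\beta=2.8\times10^{-13}$. Here we prove that the underlying universal model has no such floor. On an explicit family of field configurations, the thermally averaged loss falls at least as fast as $\exp(-c\,\tilde\Omega^{1/6})$ with the dimensionless Rabi frequency $\tilde\Omega$, and no field-linked state forms. The bound includes all partial waves and photon-exchange channels, holds for bosons and fermions, and is independent of short-range physics. We show that the bound-state-free range of dipolar lengths narrows as $\tilde\Omega^{-1/4}$, with explicit bounds on its edges. Arbitrarily low loss therefore costs only a logarithmic amount of tunability: dipolar lengths of either sign and of order $a_{dd}[\ln(1/\tilde\beta)]^{-3/2}$ remain available. For far-detuned fields we also derive the loss rate in closed form.

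## I. Introduction

Ultracold polar molecules combine strong, long-range interactions with precise control, but pairs that come into contact are usually lost. A blue-detuned $\sigma^+$ microwave field keeps them apart [1]. It also creates a long-range well, whose field-linked bound states allow three-body recombination [2]. Gorshkov *et al.* proposed cancelling this attraction with a static field and estimated the remaining loss semiclassically [3]. Double microwave shielding uses a second, $\pi$-polarized field instead [4,5], and has enabled Bose–Einstein condensation [6]. Its residual loss is dominated by collisions that transfer photons between the two fields [4].

The problem is universal [7,8] in the units

$$
a_{dd}=\frac{\mu d^2}{4\pi\epsilon_0\hbar^2},\qquad E_{dd}=\frac{\hbar^2}{2\mu a_{dd}^2},
$$

where $\mu$ is the reduced mass and $d$ the permanent dipole moment. We write

$$
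\tilde\Omega=\frac{\hbar\Omega}{E_{dd}},\qquad a=\frac{a_{dd}^{\rm eff}}{a_{dd}},\qquad k_{\rm loss}=\frac{2d^2}{\epsilon_0\hbar}\,\tilde\beta \tag{1}
$$

for the Rabi frequency, effective dipolar length and loss rate.

Jóźwiak, Stevenson, Will and Karman [8] scanned the four field parameters under the condition that no field-linked state exists. They reported a global optimum $\tilde\beta=2.8\times10^{-13}$ at $\tilde\Omega=1.7\times10^{10}$. Other bound-state-free schemes add a microwave to a static Förster shield [9,10] or drive a higher rotational transition [11]. Wang's calculation [9] reaches about $10^{-19}\,\mathrm{cm^3/s}$ for NaCs, which again corresponds to $\tilde\beta\approx2\times10^{-13}$. These numerical results cover finite parameter ranges, so they cannot decide whether a floor exists.

Here we show that it does not. Along explicit configurations free of field-linked states,

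$$
a=\tau\,\tilde\Omega^{-1/4},\qquad \tilde\beta\le C\exp\!\big(-c\,\tilde\Omega^{1/6}\big), \tag{2}
$$

where $\tau$ is any number in an interval around zero and $\tilde\beta$ is a thermal average.

The second-order potential, and the removal of bound states by compensation, are known [4,5]. Our main contribution is control of the loss to all orders in the interaction. The argument is related to exponentially accurate adiabatic theory [12], but must handle a singular interaction, threshold energies and a gap that closes inside the shield. It combines commutator estimates of Nelson's type [13], a Combes–Thomas estimate [14], and a flux bound in the spirit of transition-state theory [15].

Section II defines the model. Section III identifies the operating points and states the theorem, which Sec. IV proves. Section V discusses tunability, the reported optimum and the far-detuned limit. Section VI concludes.

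## II. Theoretical framework

### A. Channel Hamiltonian

We use the universal model of Ref. [8]: rotational states $j=0,1$, the rotating-wave approximation and ideal polarizations. Neither partial waves nor photon numbers are truncated. Rabi frequencies and detunings are measured in units of a reference frequency $\Omega$, which is $(\Omega_\sigma^2+\Omega_\pi^2)^{1/2}$ unless stated otherwise.

Let $|0\rangle$ be the rotational ground state, and let $|\sigma\rangle,|\pi\rangle,|\bar\sigma\rangle$ be the $j=1$ states with $m=1,0,-1$. We rotate $|\sigma\rangle$ and $|\bar\sigma\rangle$ at the frequency $\omega_{\bar\sigma}=\omega_\sigma$ of the circular field, and $|\pi\rangle$ at $\omega_\pi$. A single molecule then has the Hamiltonian

$$
h=\sum_{\nu=\sigma,\pi}\Big[\tfrac12\Omega_\nu\big(|\nu\rangle\langle0|+|0\rangle\langle\nu|\big)-\Delta_\nu|\nu\rangle\langle\nu|\Big]-\Delta_\sigma|\bar\sigma\rangle\langle\bar\sigma| .
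$$

The molecules enter in the highest eigenstate $|+\rangle$, of energy $E_+$. The beat frequency is $\delta=\Delta_\sigma-\Delta_\pi\neq0$. In dipolar units, the Floquet Hamiltonian of a pair is

$$
\mathcal K=-\nabla^2+\tilde\Omega D+\frac{W(\hat R)}{R^3},\qquad D=-\mathcal M+\delta\,\hat n, \tag{3}
$$

$$
W=\frac23\sum_{\nu,\nu'}T_{\nu\nu'}\,e^{i(\omega_\nu-\omega_{\nu'})t}\big(|\nu\,0\rangle\langle0\,\nu'|+|0\,\nu\rangle\langle\nu'\,0|\big).
$$

Here $\mathcal M=2E_+-h_A-h_B\ge0$ and $T=1-3\hat R\hat R$. The integer $\hat n$ labels the beat harmonic. The operator $W$ changes it by at most one, and $\|W\|\le4/3$. Let $\mathsf P$ project on the entrance channel $e_0=|{+}{+}\rangle|\hat n=0\rangle$, and let $\mathsf Q=1-\mathsf P$.

### B. Short-range physics and loss rate

The interaction becomes comparable to the dressed-state splittings at $R\sim\tilde\Omega^{-1/3}$. We assume Eq. (3) only outside

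$$
R_{\rm in}=\rho\,\tilde\Omega^{-1/3},
$$

where $\rho>0$ is any fixed number. Anything that does not create probability is allowed inside. Precisely, the evolution is a contraction semigroup $e^{-iLt}$, possibly with extra interior degrees of freedom. Both $L$ and $L^\dagger$ act as $\mathcal K$ on states supported strictly outside $R_{\rm in}$. This includes reflection, partial absorption and capture at any smaller radius.

Let $S(E)$ be the entrance-channel block of the scattering matrix. The loss probability summed over partial waves is

$$
N(E)=\operatorname{Tr}\,[1-S^\dagger(E)S(E)].
$$

It counts absorption, changes of dressed state and photon exchange. For identical particles the trace runs over even or odd partial waves, and the loss cross section is $2\pi N/E$. Equation (1) then gives $\tilde\beta(E)=N(E)/(4\sqrt E)$.

For a Maxwell distribution at temperature $\tilde T=k_BT/E_{dd}$, truncated at a trap depth $E_*\ge\tilde T$, it follows that

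$$
\tilde\beta(\tilde T)\le\tilde T^{-3/2}\int_0^{E_*}N(E)\,dE. \tag{4}
$$

Some energy averaging is unavoidable, because an unspecified interior can place a narrow resonance at any chosen energy.

## III. Shielding near compensation

### A. Overview of the compensation surface

Define $g_\nu=E_++\Delta_\nu>0$ and

$$
x=\frac{\Omega_\sigma}{2g_\sigma},\qquad y=\frac{\Omega_\pi}{2g_\pi},\qquad Z=1+x^2+y^2 .
$$

The eigenvalue equation gives $|+\rangle=Z^{-1/2}(|0\rangle+x|\sigma\rangle+y|\pi\rangle)$ and $E_+=g_\sigma x^2+g_\pi y^2$. With $|u_\sigma\rangle=|\sigma\rangle-x|0\rangle$ and $|u_\pi\rangle=|\pi\rangle-y|0\rangle$,

$$
E_+-h=g_\sigma\big(|u_\sigma\rangle\langle u_\sigma|+|\bar\sigma\rangle\langle\bar\sigma|\big)+g_\pi|u_\pi\rangle\langle u_\pi| .
$$

Its eigenvalues are $0$, $g_\sigma$, and the eigenvalues $\gamma_\pm$ of $\operatorname{diag}(g_\sigma,g_\pi)+\xi\xi^{T}$, where $\xi=(x\sqrt{g_\sigma},y\sqrt{g_\pi})^T$. Every nonzero level of $\mathcal M$ is therefore at least $\min(g_\sigma,g_\pi)$.

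With $P_2=(3\cos^2\theta-1)/2$, the required matrix elements are

$$
T_{\sigma\sigma}=P_2,\quad T_{\pi\pi}=-2P_2,\quad |T_{\bar\sigma\sigma}|^2=\tfrac94\sin^4\theta,\quad |T_{\sigma\pi}|^2=|T_{\bar\sigma\pi}|^2=\tfrac92\sin^2\theta\cos^2\theta .
$$

The first-order interaction is

$$
\langle e_0,We_0\rangle=-4aP_2,\qquad a=\frac{2y^2-x^2}{3Z^2}. \tag{5}
$$

It vanishes on the compensation surface $x^2=2y^2$, which is parametrized by $y$ and $g_\sigma/g_\pi$.

The second-order potential is $c_6/(\tilde\Omega R^6)$, with $c_6=-\langle\mathsf QWe_0,D^{-1}\mathsf QWe_0\rangle$. Put $S_\nu=|\nu\,0\rangle+|0\,\nu\rangle$ and $G_\nu(z)=\langle S_\nu,(\mathcal M+z)^{-1}S_\nu\rangle$, omitting the state $|{+}{+}\rangle$. Its contributions from $\hat n=\pm1$ cancel. At compensation we obtain the angular form of Ref. [5],

$$
c_6(\theta)=\frac4{9Z^2}\Big[w_0P_2^2+\tfrac92w_1\sin^2\theta\cos^2\theta+\tfrac94w_2\sin^4\theta\Big], \tag{6}
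$$

with

$$
\begin{aligned}
w_0&=\langle xS_\sigma-2yS_\pi,\ \mathcal M^{-1}(xS_\sigma-2yS_\pi)\rangle>0,\\
w_1&=y^2G_{\bar\sigma}(-\delta)+y^2G_\sigma(-\delta)+x^2G_\pi(\delta),\\
w_2&=x^2G_{\bar\sigma}(0)>0 .
\end{aligned}
$$

We call a compensation point **regular** if it meets two conditions:

1. No nonzero level of $\mathcal M$ is an integer multiple of $\delta$.
2. $c_6(\theta)>0$ for all $\theta$.

The first gives a gap, $|D|\ge g>0$ on the range of $\mathsf Q$, throughout a neighborhood of the point. It holds almost everywhere on the surface. Indeed, on either side of $g_\sigma=g_\pi$, each ratio of a nonzero level to $\delta=g_\sigma-g_\pi$ is analytic, and it is nonconstant because it diverges as $\delta\to0$.

If in addition $1/2\le g_\sigma/g_\pi\le2$, then $|\delta|\le\min(g_\sigma,g_\pi)$ and every denominator in $w_1$ is positive. Thus *almost every compensation point with two blue detunings within a factor of two of each other is regular.*

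A regular point also lies next to the optimum of Ref. [8]. Take $\Omega_\sigma/\Omega_\pi=1/4$ and $\Delta_\sigma=0$, and use $\Omega_\pi$ as the unit. Compensation requires $g_\pi=4\sqrt2\,g_\sigma$ and $y^{-2}=2+4\sqrt2$, so that

$$
\frac{\Delta_\pi}{\Omega_\pi}=\frac12\Big(1-\frac1{4\sqrt2}\Big)\sqrt{2+4\sqrt2}=1.139 . \tag{7}
$$

Here $g_\sigma=0.245$, and the other eigenstates of $E_+-h$ are:

| Eigenvalue | Components on $0,\sigma,\pi$ |
|---|---|
| $0$ | $(0.848,\ 0.433,\ 0.306)$ |
| $0.299$ | $(0.395,\ -0.901,\ 0.182)$ |
| $1.573$ | $(0.355,\ -0.033,\ -0.934)$ |

The gap of $D$ is $0.245$, and $(w_0,w_1,w_2)=(2.514,\,0.911,\,1.720)$. Hence

$$
c_6=1.032-1.700\cos^2\theta+1.245\cos^4\theta\ge0.45, \tag{8}
$$

and the point is regular.

### B. Bound-state-free window

Set $\varepsilon=\tilde\Omega^{-1/4}$, $R=\varepsilon r$ and $a=\varepsilon\tau$, and let $p=-i\nabla_r$. In the energy unit $\varepsilon^{-2}E_{dd}$, the second-order Hamiltonian is

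$$
H_\tau=p^2-\frac{4\tau P_2}{r^3}+\frac{c_6(\theta)}{r^6}.
$$

It is affine in $\tau$, so it is nonnegative on an interval $[\tau_-,\tau_+]$.

**Proposition.** If $0<c_{\min}\le c_6(\theta)\le c_{\max}$, then

$$
\sqrt3\,c_{\min}^{1/4}\le\tau_+\le2.74\,c_{\max}^{1/4},\qquad \sqrt3\,c_{\min}^{1/4}\le-\tau_-\le3.95\,c_{\max}^{1/4}. \tag{9}
$$

*Proof.* Let $\mathbf F=(r^{-1}-\sqrt{c_6}\,r^{-3})\,\hat r+\tau r^{-2}\sin2\theta\;\hat\theta$. Integration by parts gives

$$
\langle u,H_\tau u\rangle=\|(\nabla+\mathbf F)u\|^2+\int\frac{3\sqrt{c_6}-\tau^2\sin^22\theta}{r^4}\,|u|^2\,d^3r ,
$$

which proves the lower bounds.

For the upper bounds, replace $c_6$ by $c_{\max}$ and scale it to one. On the functions $r^{-1}e^{-1/(2r^2)}Y_{00}$ and $r^{-2}e^{-1/(2r^2)}Y_{20}$, the energy form is

$$
\frac{\sqrt\pi}{2}\begin{pmatrix}3/2&-2\tau/\sqrt5\\-2\tau/\sqrt5&23/4-8\tau/(7\sqrt\pi)\end{pmatrix}.
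$$

Its determinant is negative for $\tau\ge2.74$ and for $\tau\le-3.95$. A cutoff at large $r$ then gives a normalizable state of negative energy. ∎

At the point (7), the window includes all $|a|\le1.41\,\tilde\Omega_\pi^{-1/4}$.

### C. Loss suppression

We now return to the full problem (3). A field-linked state is then only quasi-bound. It appears as a long-range wave function $\Psi$ of slow molecules, with energy $E<0$ and residual $\|(\mathcal K-E)\Psi\|\ll|E|$.

**Theorem.** Fix a regular compensation point, $\rho>0$ and a real $\tau$. Let the field ratios approach that point as $\tilde\Omega\to\infty$, with $a=\tau\tilde\Omega^{-1/4}$. If $\tau_-<\tau<\tau_+$, there are constants $c,C,\tilde\Omega_0>0$, independent of the interior, such that for all $\tilde\Omega\ge\tilde\Omega_0$:

**(i)** The loss obeys

$$
\int_0^{c\tilde\Omega}N(E)\,dE\le C\exp\!\big(-c\,\tilde\Omega^{1/6}\big). \tag{10}
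$$

**(ii)** There is no field-linked state, in the following sense. Let $\Psi$ be normalized, vanish for $R<3R_{\rm in}$, and satisfy $\langle-\nabla^2+\tilde\Omega^{-1}R^{-6}\rangle_\Psi\le c\tilde\Omega$. Then for $-c\tilde\Omega\le E<0$,

$$
\|(\mathcal K-E)\Psi\|\ge\tfrac12|E|-C\exp\!\big(-c\,\tilde\Omega^{1/6}\big). \tag{11}
$$

**(iii)** Conversely, if $\tau\notin[\tau_-,\tau_+]$, there is such a $\Psi$ with $-E\propto\tilde\Omega^{1/2}$ and $\|(\mathcal K-E)\Psi\|/|E|\to0$.

The required ratios exist by Eq. (5), since one can vary $y$ at fixed $x$ and $g_\sigma/g_\pi$. Parts (i) and (ii) are proved for all partial waves together, so they hold for either statistics. The state in (iii) is bosonic. States confined behind the barrier are not excluded by (ii), but their contribution to two-body loss is included in (i).

## IV. Proof of the theorem

We construct a lossless Hamiltonian in which the molecules cannot acquire the kinetic energy of an inelastic transition. We then show that the true flux out of its low-energy subspace is exponentially small.

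In the variable $r$, define

$$
K=\varepsilon^2\mathcal K=H+\varepsilon^{-2}D+V,\qquad H=p^2+r^{-6},\qquad V=\varepsilon^{-1}Wr^{-3}-r^{-6}.
$$

For $\tau$ inside the window, $H_\tau$ is a convex combination of $p^2+c_6r^{-6}$, with positive weight, and $H_{\tau_\pm}\ge0$. Hence

$$
H_\tau\ge2\kappa H \tag{12}
$$

for some $\kappa\in(0,1]$, uniformly for nearby field ratios.

We choose a small constant $\vartheta$, then a small constant $\nu$, and finally let $\varepsilon\to0$. Put

$$
b=\vartheta\varepsilon^{-2},\qquad\lambda=b^{1/6},\qquad n=\lfloor\nu\lambda^2\rfloor,\qquad M=1+H/b .
$$

Note that $n$ grows as $\tilde\Omega^{1/6}$. Let $\Lambda_j$ be the spectral projector on $H\le jb$, for $j=1,2,3$. A quantity is *moderate* if it is bounded by a fixed power of $1/\varepsilon$, and *negligible* if it is $O(e^{-cn})$ for some $c>0$.

### A. Suppression of large energy transfers

Assign weight 3 to each $p_i$, and weight 1 to each of $s_0=1/r$ and $s_i=r_i/r^2$. A *word* is a product of these operators, and its weight is the sum of their weights. Thus $H$ consists of words of weight 6, and $Wr^{-3}$ of words of weight 3 times bounded channel matrices. The *size* of a combination of words is the sum of the moduli of its coefficients.

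Since $\partial_is_0=-s_0s_i$ and $\partial_is_j=\delta_{ij}s_0^2-2s_is_j$, each commutator lowers the total weight by 2. For a word $w$ of weight $m$, the commutator $[H,w]$ has weight $m+4$ and size at most $18m$.

Functions in the range of $\Lambda_3$ are smooth and vanish to infinite order at the origin, by elliptic regularity and decay under the $r^{-6}$ barrier. All words applied to them are square integrable.

**Lemma.** There is an absolute constant $C_0$ such that, for large $b$ and $1\le k\le\lambda^2/C_0$, every word $w$ of weight $m\le6k$ satisfies

$$
\|wu\|\le C_0^k\lambda^m\|M^ku\|\qquad\text{for }u=\Lambda_3u. \tag{13}
$$

*Proof.* Let $U=r^{-6}+b$. For any $v$ with the regularity just described,

$$
\|(H+b)v\|^2=\|p^2v\|^2+\|Uv\|^2+2\|U^{1/2}\nabla v\|^2-30\langle v,r^{-8}v\rangle .
$$

The last term is absorbed by the second, because $r^{-8}\le b^{-2/3}U^2$. Also $r^{-j}\le\lambda^{j-6}U$ for $j\le6$, and $r^{-j}\le\lambda^{j-3}U^{1/2}$ for $j\le3$. Moving momenta to the right therefore gives

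$$
\|wv\|\le C\lambda^m\|Mv\|\qquad(m\le6). \tag{14}
$$

A word of weight $m>6$ contains a set of factors of total weight exactly 6: two momenta, one momentum and three $s$'s, or six $s$'s. Moving them to the left gives $w_1w_2$, with $w_1$ of weight 6, plus a remainder of weight $m-2$ and size at most $18m$.

Apply Eq. (14) to $w_1$, and use $Mw_2=w_2M+b^{-1}[H,w_2]$. If $\mathcal N_k(u)$ is the maximum of $\lambda^{-m}\|wu\|$ over words of weight $m\le6k$, this gives

$$
\mathcal N_k(u)\le C\,\mathcal N_{k-1}(Mu)+C'k\lambda^{-2}\mathcal N_k(u).
$$

For $k\le\lambda^2/(2C')$ the last term is absorbed, and induction completes the proof. ∎

Let $A$ be a word of weight $m\le6$. Its $k$-fold commutator $\operatorname{ad}_H^kA$ has weight $m+4k\le6(k+1)$ and size at most $108^kk!$. In the identity

$$
M^nAM^{-n}=\sum_{k=0}^n\binom nk b^{-k}(\operatorname{ad}_H^kA)\,M^{-k},
$$

the Lemma bounds the $k$th term on the range of $\Lambda_3$ by $4C_0\lambda^m(108C_0\nu)^k$. For small $\nu$, summing over $k\ge1$ gives

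$$
\|(M^nVM^{-n}-V)\Lambda_3\|\le C\nu\vartheta^{-1/2}b\le\kappa b/8. \tag{15}
$$

Since $M\le3$ on $\Lambda_2$ and $M\ge4$ on $1-\Lambda_3$, we also obtain

$$
\|(1-\Lambda_3)A\Lambda_2\|\le C\lambda^m(3/4)^n. \tag{16}
$$

Finally, let $\chi(r)$ rise smoothly from 0 at $2r_{\rm in}$ to 1 at $3r_{\rm in}$, where $r_{\rm in}=\rho\varepsilon^{1/3}$. On the support of $\nabla\chi$ we have $1\le(3r_{\rm in}s_0)^{6n}$. The Lemma then bounds $\|[p^2,\chi]\Lambda_3\|$ by a moderate factor times $[4C_0(3\rho)^6\vartheta]^n$. This is negligible for small $\vartheta$.

### B. Lossless comparison Hamiltonian

On the range of $\Lambda_3$, define the self-adjoint operators

$$
\hat K=\Lambda_3K\Lambda_3+\zeta b\,\mathsf P(\Lambda_3-\Lambda_2),\qquad K'=\hat K+b\,\mathsf P\Lambda_1,
$$

with $\zeta=11/g$. The $\zeta$ term prevents spurious states at the edge of the truncation.

Let $|E|\le b$. Because $\|r^{-3}\Lambda_3\|\le\sqrt{3b}$, the $\mathsf Q$ block of $\hat K-E$ is $\varepsilon^{-2}[D+O(\sqrt\vartheta)]$, which is invertible. So $\hat K-E$ is invertible whenever its Schur complement $\Sigma(E)$ on the $\mathsf P$ block is.

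For $u=\mathsf P\Lambda_3u$, write $u_>=(1-\Lambda_2)u$ and $\phi=\mathsf QWr^{-3}u$. Then

$$
\langle u,\Sigma u\rangle=\langle u,(p^2-4\tau P_2r^{-3}-E)u\rangle+\zeta b\|u_>\|^2-\langle\Lambda_3\phi,[D^{-1}+O(\sqrt\vartheta)]\Lambda_3\phi\rangle .
$$

The $O(\sqrt\vartheta)$ term is at most $\kappa\langle u,Hu\rangle$ for small $\vartheta$. Since $\Lambda_3$ commutes with $D$, dropping $\Lambda_3$ from the $D^{-1}$ term changes it by at most

$$
g^{-1}\|(1-\Lambda_3)\phi\|^2\le\eta\|u\|^2+\frac{32b}{3g}\|u_>\|^2 .
$$

Here we split $u=\Lambda_2u+u_>$, and $\eta$ is negligible by Eq. (16). The $\zeta$ term absorbs the last contribution. Finally, $-\langle\phi,D^{-1}\phi\rangle=\langle u,c_6r^{-6}u\rangle$, so Eq. (12) gives

$$
\Sigma(E)\ge\kappa H-E-\eta .
$$

For $K'$ the Schur complement gains $b\Lambda_1$, and $\kappa H+b\Lambda_1\ge\kappa b$. Therefore

$$
\operatorname{spec}\hat K\cap[-b,-\eta)=\emptyset,\qquad\operatorname{spec}K'\cap[-\kappa b/2,\kappa b/2]=\emptyset . \tag{17}
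$$

Let $\Pi$ be the spectral projector of $\hat K$ on $[-\kappa b/8,\kappa b/8]$. It describes cold, shielded pairs.

### C. Leakage from the shielded subspace

The mismatch between the true and lossless dynamics is

$$
X=K\chi\Lambda_3-\chi\hat K=[p^2,\chi]\Lambda_3+\chi(1-\Lambda_3)V\Lambda_3-\zeta b\,\chi\mathsf P(\Lambda_3-\Lambda_2). \tag{18}
$$

By Sec. IV A, $\|X\|$ is moderate and $\|X\Lambda_2\|$ is negligible. To sum over all partial waves, we need to show that $X\Pi$ is negligible in trace norm.

Integrating the resolvent identity for $K'-\hat K=b\mathsf P\Lambda_1$ around $|z|=\kappa b/4$, and using Eq. (17), gives

$$
X\Pi=\frac b{2\pi i}\oint J(z)\,\Pi\,(z-\hat K)^{-1}dz,\qquad J(z)=X(K'-z)^{-1}\mathsf P\Lambda_1 .
$$

Hence $\|X\Pi\|_1\le2b\sup_z\|J\|_1$. Let $\|\cdot\|_q$ denote the $\ell^q$ quasi-norm of the singular values. Since

$$
\|J\|_1\le\|J\|^{1/8}\,\|J\|_{7/8}^{7/8},
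$$

it suffices to show that $\|J\|$ is negligible and $\|J\|_{7/8}$ is moderate.

*Operator norm.* On the contour, $\|(K'-z)^{-1}\|\le4/(\kappa b)$. The only part of $K'$ that does not commute with $M$ is $\hat V=\Lambda_3V\Lambda_3$. Equation (15) and a Neumann series give $\|M^n(K'-z)^{-1}M^{-n}\|\le8/(\kappa b)$, so

$$
\|(1-\Lambda_2)(K'-z)^{-1}\Lambda_1\|\le\frac8{\kappa b}\Big(\frac23\Big)^n .
$$

Splitting $X=X\Lambda_2+X(1-\Lambda_2)$ shows that $\|J\|$ is negligible.

*Singular values.* We use the Birman–Solomyak theorem [16]. For $1\le q\le2$, it states that $\|f_1(\mathbf r)f_2(\mathbf p)\|_q<\infty$ if the $L^2$ norms of each $f_i$ over unit cubes form an $\ell^q$ sequence. Thus $B=(1+r^2)^{-1}(1+p^2)^{-1}$ has $\|B\|_{7/4}<\infty$, and $\|B^\dagger B\|_{7/8}<\infty$.

Let $\mathsf P'$ project on the finitely many channels with $|\hat n|\le1$, so that $V\mathsf P=\mathsf P'V\mathsf P$. The coefficients of $V$ decay at least as $r^{-3}$, and those of $[H,V]$ at least as $r^{-4}$. Therefore $B^{-1}V$, $(B^\dagger B)^{-1}[H,V]$ and $(B^\dagger B)^{-1}[p^2,\chi]$ are differential operators whose coefficients are bounded by moderate combinations of $r^{-j}$ with $j\ge0$. The Lemma makes them moderate on the range of $\Lambda_3$. It follows that

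$$
\|V\mathsf P'\Lambda_3\|_{7/4},\qquad\|[H,V]\mathsf P\Lambda_3\|_{7/8},\qquad\|[p^2,\chi]\mathsf P'\Lambda_3\|_{7/8}
$$

are moderate. So is $\|Y\|_{7/8}$ for

$$
Y=(1-\Lambda_2)V\mathsf P\Lambda_1=\sum_{j\ge0}H^{-j-1}(1-\Lambda_2)[H,V]\mathsf P\Lambda_1H^j ,
$$

because the terms decrease as $2^{-j}$ and $\|\cdot\|_{7/8}^{7/8}$ is subadditive.

Now let $G=(K'-z)^{-1}$ and $G_0=(K'-\hat V-z)^{-1}$. The operator $G_0$ commutes with $H$, $\mathsf P$ and $\mathsf P'$, and its norm is $O(1/b)$ for $\vartheta\le g/4$. Insert

$$
G=G_0-G_0\hat VG_0+G\hat VG_0\hat VG_0
$$

and Eq. (18) into $J$. Every nonzero term contains one of the following:

- the factor $[p^2,\chi]\mathsf P'\Lambda_3$;
- the factor $Y$;
- two factors $V\mathsf P'\Lambda_3$.

All remaining factors have moderate norm. Hölder's inequality then makes $\|J\|_{7/8}$ moderate, and we conclude that

$$
\|X\Pi\|_1\ \text{is negligible}. \tag{19}
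$$

### D. Loss rate

Let $f$ be continuous, with $0\le f\le1$, equal to 1 for $|E|\le\kappa b/16$ and to 0 for $|E|\ge\kappa b/8$. Define $O=\chi f(\hat K)\chi$, extending $f(\hat K)$ by zero outside the range of $\Lambda_3$.

The range of $O$ lies outside the interior region, and $KO=\chi\hat Kf(\hat K)\chi+Xf(\hat K)\chi$. The first term is self-adjoint. Under the true evolution, therefore,

$$
\frac d{dt}\langle O\rangle=-\langle F\rangle,\qquad F=-iXf(\hat K)\chi+\text{h.c.},\qquad\|F\|_1\le2\|X\Pi\|_1 . \tag{20}
$$

The difference $f(\hat K)-f(p^2)\mathsf P$ is compact. To see this, note that $\hat V$ is relatively compact, because $D$ has compact resolvent and each word in $V$ is compact on the range of $\Lambda_3$. Next, $f(\hat K-\hat V)=f(H)\mathsf P$. Finally, the resolvents of $H$ and $p^2$ differ by a compact operator.

Take a normalized incoming entrance-channel packet $\varphi$ with energies below $\kappa b/16$. It evolves as $\psi(t)=\mathcal We^{-ip^2t}\varphi$. The wave operator $\mathcal W$ exists because the $r^{-3}$ interaction is integrable along free trajectories, and $\|\mathcal W\|\le1$.

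As $t\to\pm\infty$, $\psi(t)$ tends weakly to zero, so compact operators drop out of expectation values. Thus $\langle O\rangle$ starts at 1 and ends no larger than the probability $\|S\varphi\|^2$ of leaving in the entrance channel.

Diagonalize $\mathcal W^\dagger F\mathcal W=\sum_jF_j|\xi_j\rangle\langle\xi_j|$, where $\sum_j|F_j|\le\|F\|_1$. Integrating Eq. (20) over time and applying Plancherel's theorem gives

$$
\langle\varphi,(1-S^\dagger S)\varphi\rangle\le2\pi\sum_j|F_j|\int|\langle\xi_j(E),\varphi(E)\rangle|^2\,dE .
$$

Since $\varphi$ is arbitrary, the corresponding operator inequality holds on almost every energy shell. Taking its trace and integrating yields

$$
\int_0^{\kappa b/16}N(E)\,dE\le4\pi\|X\Pi\|_1 .
$$

The right side is negligible by Eq. (19) and does not depend on the interior. In dipolar units the upper limit is $\kappa\vartheta\tilde\Omega/16$. This proves (i).

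### E. Field-linked states

In scaled units, the hypotheses of (ii) read $\chi\Psi=\Psi$, $\langle H\rangle_\Psi\le c\varepsilon^{-2}$ and $|E|\le c\varepsilon^{-2}$. We may assume $\|(K-E)\Psi\|\le|E|$, since otherwise Eq. (11) already holds. The adjoint of Eq. (18) gives

$$
\Lambda_3(K-E)\Psi=(\hat K-E)\Lambda_3\Psi+X^\dagger\Psi . \tag{21}
$$

We have $\|(1-\Lambda_2)\Psi\|^2\le c/(2\vartheta)$ and $[p^2,\chi]\Psi=0$. At fixed $\vartheta$, both $\|X^\dagger\Psi\|$ and $\|\hat K\Lambda_3\Psi\|$ are therefore $O(\sqrt c\,b)$. Hence $\|\Pi\Psi\|\ge1/2$ for small $c$. Applying $\Pi$ to Eq. (21) and using Eq. (17) gives

$$
\|(K-E)\Psi\|\ge\tfrac12|E|-\eta-\|X\Pi\| ,
$$

which proves (ii).

Outside the window, $H_\tau$ has a ground state $u$ of energy $E_b<0$. It is even and decays rapidly at zero and infinity. Set

$$
\psi_0=ue_0,\qquad\psi_{j+1}=-D^{-1}\mathsf QWr^{-3}\psi_j,\qquad\Psi=\chi(\psi_0+\varepsilon\psi_1+\varepsilon^2\psi_2).
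$$

In $(K-E_b)\Psi$, the terms of order $\varepsilon^{-1}$ cancel. Those of order one tend to $(H_\tau-E_b)u\,e_0=0$, and the remainder vanishes with $\varepsilon$. This proves (iii). ∎

The conventional single-adiabat criterion agrees with (ii). For $R>\rho_1\tilde\Omega^{-1/3}$, ordinary perturbation theory shows that the entrance adiabat differs from the potential in $H_\tau$ by $O(\rho_1^{-3})r^{-6}$. For large fixed $\rho_1$, Eq. (12) excludes any bound state in this region, however weakly bound.

The proof uses only a gapped, discrete channel spectrum, a bounded dipolar coupling that connects $e_0$ to finitely many channels, and Eq. (12). It therefore also covers finite-basis models of the static-plus-microwave schemes [3,9,10], at any compensation point with a gap and $c_6>0$.

## V. Consequences for the parameter space

### A. Tunability and choice of molecule

For trap depths $\tilde T\le E_*\le c\tilde\Omega$, Eqs. (4) and (10) give Eq. (2). Fixing $\tau\ne0$ inside the window and eliminating $\tilde\Omega$ gives

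$$
\tilde\beta(\tilde T)\le C\,\tilde T^{-3/2}\exp\!\Big[-c\,\big|\tau\,a_{dd}/a_{dd}^{\rm eff}\big|^{2/3}\Big]. \tag{22}
$$

Every sufficiently small target loss $\tilde\beta$ can thus be met without field-linked states, at a dipolar length of either sign and of order $a_{dd}[\ln(1/\tilde\beta)]^{-3/2}$. The threshold dipolar elastic cross section is proportional to $a^2$ [17] and decreases only as a power of $\tilde\Omega$. The elastic-to-loss ratio is consequently unbounded for both bosons and fermions.

In physical units, the exponent in Eq. (2) scales as $\mu^{1/2}d^{2/3}\Omega^{1/6}$, and the edges of the window scale as $\mu^{1/4}d\,\Omega^{-1/4}$. This gives an analytic basis for the preference for heavy, strongly polar species found in Ref. [8].

The limit $\tilde\Omega\to\infty$ need not violate $\hbar\Omega\ll B_{\rm rot}$. It is also the limit of large mass at fixed fields, in which the physical radius $\rho\,(d^2/8\pi\epsilon_0\hbar\Omega)^{1/3}$ of the interior stays constant.

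### B. The reported optimum

The optimum of Ref. [8] has $\Delta_\pi/\Omega_\pi=1.1$, slightly below the value in Eq. (7). Taking this ratio as quoted, Eq. (5) gives $a=3.7\times10^{-3}$. At the reported Rabi frequency this means $\tau=1.34$, close to our guaranteed edge of $1.41$.

By Eqs. (8) and (9), the second-order potential acquires a bound state between about $\tilde\Omega=2\times10^{10}$ and $3\times10^{11}$. More generally, any fixed set of ratios that slightly misses compensation eventually leaves the window. At the ratios of Eq. (7), this never happens.

A second scale enters at the same point. The capture radius of $250\,a_0$ used for NaCs is $5.4\times10^{-4}a_{dd}$. At the reported optimum, the exchange interaction $2/(3R^3)$ equals the gap at $R=5.5\times10^{-4}$. The numerical minimum may therefore also reflect this species-specific boundary. We have not determined which effect dominates.

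### C. Closed-form loss rate at large detuning

The exponent can be evaluated in one limit. The following is a matched asymptotic calculation, independent of the theorem.

Measure frequencies in $E_{dd}/\hbar$, and let $\Delta_\sigma\simeq\Delta_\pi=\Delta$. Define the Condon radius $R_c=[2/(3\Delta)]^{1/3}$ and $s=\Omega R_c/\sqrt\Delta$. We take $\Omega/\Delta\to0$ at fixed $s$, then $\delta/\Delta\to0$, and finally $s\gg1$.

In the first limit the beat terms average out, and the singly excited amplitudes follow the $|0\,0\rangle$ amplitude locally. Their kinetic energy matters only in a vanishing layer at $R_c$, where it produces absorption, as in the Condon approximation [18]. A field of polarization $\mathbf e_\nu$ thus contributes

$$
\tfrac12\Omega_\nu^2\,\mathbf e_\nu^\dagger\big[\Delta+i0-2T/(3R^3)\big]^{-1}\mathbf e_\nu
$$

to the potential. At compensation $\Omega_\sigma^2=2\Omega_\pi^2$, so the sum over both fields is a trace and is isotropic. After subtracting the value at infinity, the zero-energy $s$-wave equation in $\varrho=R/R_c$ becomes

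$$
u''=\frac{s^2}{(\varrho^3-1+i0)(\varrho^3+2)}\,u .
$$

The barrier action is

$$
\mathcal S=s\int_1^\infty\frac{d\varrho}{\sqrt{(\varrho^3-1)(\varrho^3+2)}}=\frac s3\,\mathrm B\!\left(\tfrac23,\tfrac12\right){}_2F_1\!\left(\tfrac12,\tfrac23;\tfrac76;-2\right)=0.616\,s .
$$

Near the pole this is a resonant-absorption problem of Budden's type [19]. Put $z=(2s/3)\sqrt{\varrho-1+i0}$. For an absorbing core, the solution must be purely ingoing at $\varrho<1$, which selects

$$
u=z\,[I_1(z)+(i/\pi)K_1(z)].
$$

Under the barrier this has the WKB form $e^z+ie^{-z}$.

At large $\varrho$ the solution is $u=\sqrt\varrho\,[K_{1/4}(z')+\mathcal A\,I_{1/4}(z')]$, with $z'=s/(2\varrho^2)$. Its WKB form is $e^{-z'}+(\mathcal A/\pi)e^{z'}$. The two partial actions add to $\mathcal S$, so matching gives $\mathcal A=i\pi e^{-2\mathcal S}$. Expanding at small $z'$ gives the scattering length

$$
a_s=\frac{\Gamma(3/4)}{2\Gamma(5/4)}\sqrt s\,R_c\,\big(1-i\sqrt2\,e^{-2\mathcal S}\big).
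$$

Its imaginary part yields

$$
\tilde\beta\simeq0.78\Big(\frac\Omega\Delta\Big)^{3/4}\tilde\Omega^{-1/4}\exp\!\Big[-1.076\Big(\frac\Omega\Delta\Big)^{5/6}\tilde\Omega^{1/6}\Big]. \tag{23}
$$

The loss in this regime has the same power $1/6$ as the general bound.

## VI. Conclusions

We proved that the universal model of double microwave shielding has no loss floor. Near every regular compensation point, field-linked states are absent in a window of dipolar lengths proportional to $\tilde\Omega^{-1/4}$. Inside it, the thermally averaged loss is bounded by $\exp(-c\tilde\Omega^{1/6})$ up to a prefactor, for either statistics and any short-range physics. The lowest dimensionless losses reported in Refs. [8,9] are therefore undercut by any desired factor, at only logarithmic cost in tunability.

The theorem is asymptotic. We have not evaluated $c$, $C$ or $\tilde\Omega_0$, so it does not certify a rate for a particular molecule at 1–20 MHz. We have not proved a matching lower bound on the loss at fixed field ratios. Hyperfine structure, higher rotational states at long range and polarization errors lie outside the model. Coupled-channel calculations for heavy species at the configuration of Eq. (7), with their own capture radii, would show how much of the gain is available in practice.
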